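\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\bbC{\mathbb C}\def\bbF{\mathbb F}\def\bbO{\mathbb O}\def\bbZ{\mathbb Z}
\def\cA{\mathcal A}\def\cH{\mathcal H}\def\cW{\mathcal W}
\def\GL{\mathrm{GL}}\def\Sp{\mathrm{Sp}}\def\Irr{\mathrm{Irr}}
\def\tr{\operatorname{tr}}\def\ntr{\overline{\operatorname{tr}}}
\def\pr{\operatorname{pr}}\def\ct{\operatorname{ct}}\def\diag{\operatorname{diag}}
\def\bmu{{\boldsymbol\mu}}\def\eps{\varepsilon}\def\sh{\mathsf h}

\begin{document}
\title{Colored weight functions and a Frobenius formula for finite classical groups}
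\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colored weight functions are known to separate the irreducible characters of finite classical groups. We show how they compute these characters. For symplectic, orthogonal and unitary groups over any finite field, we prove a Frobenius-type formula for the values on the elements $g$ with $\operatorname{rank}(g-1)=m$. It involves Schur functions of the colored weight functions and twisted characters of $\GL_m$. As a consequence, an explicit finite list of coefficients, independent of the dimension of the group, carries exactly the same information as the normalized character on the elements with $\operatorname{rank}(g-1)\le m$. We also show that the coefficients freely generate the stable center.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection{Overview}
Building on \cite{CR,DVV}, Li, Shan and Zhang \cite{LSZ} made two quantum Heisenberg categories act on the representations of finite symplectic and orthogonal groups, for $q$ odd. Evaluating the bubbles on an irreducible character $\rho$ gives two rational functions, its colored weight functions. By \cite[Theorem C]{LSZ}, these functions and the uniform projection determine $\rho$. The strongest later result known to us is due to Huang, Li and Shen \cite[Theorems 1.2 and 1.3]{HLS}. They add colors coming from the cuspidal representations of all general linear groups. The colored weight functions then separate the irreducible characters by themselves, and their coefficients generate the center of the group algebra.

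These theorems say that a value $\rho(g)$ is some function of the colored weight functions. They do not say which function it is, or which coefficients it involves. In this paper we answer both questions. The proofs of our main results allow $q$ to be even, and use neither Deligne--Lusztig theory nor the classification of the characters of classical groups.

\subsection{A Frobenius formula}\label{sec:intro}
Let $V$ be a symplectic, quadratic or hermitian space of dimension $N$ over a field $\bbF$ of characteristic $p$ with $Q$ elements. In the three cases we put
\[(Q,\eps,\eta)=(q,-1,1),\quad(q,1,-1),\quad(q^2,1,0),\]
respectively. The form $\langle\,,\rangle$ of $V$ is assumed non-degenerate. In the quadratic case it is the polar form of the quadratic form $\mathfrak q$, and in the hermitian case it is antilinear in the first variable. Let $G=G(V)$ be the full isometry group, and write $|g|=\operatorname{rank}(g-1)$. All representations are complex, and we identify the center $Z(\bbC G)$ with the algebra of functions on $\Irr(G)$.

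Write $\GL_m=\GL_m(\bbF)$. Let $h^*$ be the transpose of a matrix $h$ (the conjugate transpose in the hermitian case), and let $\sigma(h)=(h^*)^{-1}$. For a linear map $v:\bbF^m\to V$, define $v^\dagger:V\to\bbF^m$ by $a^*v^\dagger x=\langle va,x\rangle$. If $z$ is an $m\times m$ matrix, we call $(v,z)$ \emph{admissible} if
\[v^\dagger v=z+\eps z^*\]
and, in the quadratic case, $\mathfrak q(va)=a^*za$ for all $a$. Let $\cA_m$ be the set of admissible pairs with $z\in\GL_m$. For $(v,z)\in\cA_m$ put
\[g(v,z)=1-vz^{-1}v^\dagger\in G.\]
By Wall \cite{W}, every $g\in G$ with $|g|=m$ has this form with $v$ injective.

A \emph{color} $\Gamma$ is a $\sigma$-orbit of irreducible cuspidal representations of some $\GL_d$, $d\ge1$. We put $f=|\Gamma|\in\{1,2\}$, $\deg\Gamma=fd$ and $\kappa=Q^d$. The colored weight function $\bbO^\Gamma(u)$ is defined in \S\ref{sec:weight}. Its expansion at infinity defines central elements $b_{\Gamma,k}$ and $p_{\Gamma,k}$:
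\begin{equation}\label{eq:bp}
\frac{u^{2/f}}{\bbO^\Gamma(u)}=\sum_{k\ge0}b_{\Gamma,k}u^{-k}
=\exp\sum_{k\ge1}\frac{\kappa^{k/2}-\kappa^{-k/2}}{k}\,p_{\Gamma,k}u^{-k}.
\end{equation}
Let $s^\Gamma_\mu$ be the Schur function $s_\mu$ evaluated at the power sums $p_{\Gamma,k}$. For a family of partitions $\bmu=(\mu_\Gamma)$, almost all empty, put
\[s_\bmu=\prod_\Gamma s^\Gamma_{\mu_\Gamma},\qquad
\|\bmu\|=\sum_\Gamma\deg\Gamma\cdot|\mu_\Gamma|,\qquad
\ct(\bmu)=\sum_\Gamma\deg\Gamma\cdot\ct(\mu_\Gamma),\]
where $\ct(\mu)$ is the sum of the contents of the boxes of $\mu$.

The families with $\|\bmu\|=m$ label the $\sigma$-stable irreducible characters of $\GL_m$. Let $\theta_\bmu(z)$ be the value at $z\sigma$ of the extension to $\GL_m\rtimes\langle\sigma\rangle$ chosen in \S\ref{sec:schur}. Finally, put
\[D_m=Q^{m(2N+\eta-m)/4}.\]

\begin{thmA}
For all $\rho\in\Irr(G)$, $m\ge0$ and $z\in\GL_m$,
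\[\sum_{v:\,(v,z)\in\cA_m}\frac{\rho(g(v,z))}{\rho(1)}
=D_m\sum_{\|\bmu\|=m}Q^{-\ct(\bmu)/2}\;\overline{\theta_\bmu(z)}\;s_\bmu(\rho).\]
\end{thmA}

On the left, the injective maps $v$ all give the same conjugacy class, and the other maps give elements with $|g|<m$. Theorem A therefore computes every ratio $\rho(g)/\rho(1)$, by induction on $|g|$. For many elements there are no lower terms.

\begin{corB}
Suppose that the fixed space $V^g$ of $g\in G$ is non-degenerate, as happens when $g$ is semisimple. Let $m=|g|$ and write $g=g(v,z)$ with $(v,z)\in\cA_m$. Then
\[\frac{\rho(g)}{\rho(1)}=\frac{|G(V^g)|}{|G|}\,D_m\sum_{\|\bmu\|=m}Q^{-\ct(\bmu)/2}\;\overline{\theta_\bmu(z)}\;s_\bmu(\rho).\]
\end{corB}

The numbers $s_\bmu(\rho)$ are Schur functions in explicit variables read off from Young diagrams; see Proposition \ref{prop:young}. The table $(\theta_\bmu(z))$ is an input which we do not compute; see \cite{Wa,Sh} for its determination under hypotheses on $q$. It does not depend on $N$, and it is the same for symplectic and orthogonal groups.

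\subsection{Applications to complete invariants}
Let $Z_{\le m}\subset Z(\bbC G)$ be the span of the class sums of the elements with $|g|\le m$. Give $b_{\Gamma,k}$, $k\ge1$, the \emph{weight} $k\deg\Gamma$.

\begin{thmC}
Let $m\ge0$.
\begin{itemize}
\item[(a)] For $\rho,\rho'\in\Irr(G)$ the following are equivalent:
\begin{itemize}
\item[(1)] $\rho(g)/\rho(1)=\rho'(g)/\rho'(1)$ whenever $|g|\le m$;
\item[(2)] $b_{\Gamma,k}(\rho)=b_{\Gamma,k}(\rho')$ whenever $k\deg\Gamma\le m$.
\end{itemize}
\item[(b)] The span of the monomials of weight at most $m$ in the $b_{\Gamma,k}$ is exactly $Z_{\le m}$.
\item[(c)] If the Witt index of $V$ is at least $m$, these monomials are a basis of $Z_{\le m}$.
\end{itemize}
\end{thmC}

For the groups considered here, the completeness and generation statements of \cite{HLS} correspond to the case $m=N$ of (a) and (b). Part (c) determines the stable center. This algebra was introduced for symmetric groups in \cite{FH}, for $\GL_n(q)$ in \cite{WW} and for $\Sp_{2n}(q)$ in \cite{Oz}; see also \cite{KR}. We show that for symplectic, orthogonal and unitary groups it is, over $\bbC$, a polynomial algebra (Corollary \ref{cor:stable}).

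\subsection{The method and its sources}
We make the invariant functions on non-degenerate sesquilinear forms into an algebra $\cW$ which maps onto every $Z(\bbC G)$. We show that $\cW$ is a tensor product of rings of symmetric functions, with the twisted characters as a rescaled Schur basis. The main computation identifies each bubble with the image of the twisted trace of a Coxeter braid.

The elements $g(v,z)$ and their factorization for triangular $z$ go back to Wall \cite{W}. Their appearance in the Bruhat decomposition is the norm correspondence of Goldberg and Shahidi \cite{GS}, which we iterate. We use the braiding of Joyal and Street \cite{JS} and Ram's Frobenius formula \cite{Ra}. Our models were the shifted Schur expansion of the characters of symmetric groups \cite{OO}, its Heisenberg interpretation \cite{KLM}, and the evaluation of the colored Hopf link in \cite{ML}.

\subsection{Organization of the paper}
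Section \ref{sec:pre} contains preliminaries. Section \ref{sec:W} studies $\cW$. We prove Theorem A and Corollary B in Section \ref{sec:frob}, and Theorem C in Section \ref{sec:inv}. Section \ref{sec:comp} makes the colored weight functions explicit.

\section{Preliminaries}\label{sec:pre}

This section fixes conventions and states the known results that we use.

\subsection{Wall forms}
For a given $v$ there are $Q^{m(m+\eta)/2}$ matrices $z$, invertible or not, with $(v,z)$ admissible. So the number of admissible pairs is $Q^{m^2}D_m^2$. The group $\GL_m$ acts on $\cA_m$ by $h\cdot(v,z)=(vh^*,hzh^*)$, and this action preserves $g(v,z)$. We call $z$ and $hzh^*$ \emph{congruent}. For $y\in G$ we have $yg(v,z)y^{-1}=g(yv,z)$.

\begin{lemma}[\cite{W}]\label{lem:wall}
\begin{itemize}
\item[(a)] For $(v,z)\in\cA_m$ we have $g(v,z)\in G$ and $|g(v,z)|\le m$, with equality if and only if $v$ is injective.
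\item[(b)] Let $g\in G$ and let $v:\bbF^m\to\operatorname{Im}(1-g)$ be an isomorphism. There is a unique $z$ with $(v,z)\in\cA_m$ and $g=g(v,z)$.
\item[(c)] The assignment $g\mapsto z$ induces an injection from the conjugacy classes with $|g|=m$ to the congruence classes in $\GL_m$. It is bijective if the Witt index of $V$ is at least $m$.
\end{itemize}
\end{lemma}

\begin{proof}
For any $v$ and any invertible $z$, put $g=1-vz^{-1}v^\dagger$, $a=z^{-1}v^\dagger x$ and $a'=z^{-1}v^\dagger x'$. Then
\begin{align*}
\langle gx,gx'\rangle-\langle x,x'\rangle&=a^*(v^\dagger v-z-\eps z^*)a',\\
\mathfrak q(gx)-\mathfrak q(x)&=\mathfrak q(va)-a^*za.
\end{align*}
As $v$ is injective exactly when $v^\dagger$ is surjective, (a) follows.

In (b) we have $\ker(1-g)=\operatorname{Im}(1-g)^\perp=\ker v^\dagger$. Hence $1-g=vz^{-1}v^\dagger$ for a unique $z\in\GL_m$. The two identities show that $(v,z)$ is admissible.

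The map in (c) is well defined by (b). For fixed $z$, the injective maps $v$ with $(v,z)$ admissible form at most one $G$-orbit, by Witt's theorem. So the map is injective. If the Witt index is at least $m$, then $V$ contains $\bbF^m\oplus\bbF^m$ with the form $\beta^*\alpha'+\eps\alpha^*\beta'$ (and the quadratic form $\beta^*\alpha$). For any $z$, the map $va=(za,a)$ is injective and $(v,z)$ is admissible.
\end{proof}

\subsection{Hecke algebras}
Let $\kappa>1$ and $\delta=\kappa^{1/2}-\kappa^{-1/2}$. Let $H_k=H_k(\kappa)$ be the Hecke algebra of the symmetric group on $k$ letters, with $T_i^2=1+\delta T_i$. It is semisimple. Let $E_\mu$, $\mu\vdash k$, be its simple modules and $\chi^\mu$ their characters, where $T_i$ acts on $E_{(k)}$ by $\kappa^{1/2}$. Restriction to $H_k\otimes H_{k'}$ follows the Littlewood--Richardson rule, and the full twist $T_{w_0}^2$ acts on $E_\mu$ by $\kappa^{\ct(\mu)}$ \cite[Chapter 9]{GP}.

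Let $\Lambda$ be the ring of symmetric functions over $\bbC$. Define $\mathbf b_k\in\Lambda$ by
\[\sum_{k\ge0}\mathbf b_kt^k=\exp\sum_{k\ge1}(\kappa^{k/2}-\kappa^{-k/2})\,p_kt^k/k.\]
The $\mathbf b_k$ with $k\ge1$ freely generate $\Lambda$. Put $C_k=T_{k-1}\cdots T_1$. In our normalization, Ram's formula \cite{Ra} for this element reads
\begin{equation}\label{eq:ram}
\delta\sum_{\mu\vdash k}\chi^\mu(C_k)s_\mu=\mathbf b_k\qquad(k\ge1).
\end{equation}

\subsection{General linear groups}\label{sec:GL}
For a composition $(m_1,\dots,m_r)$ of $m$, let $P=L\ltimes R\subset\GL_m$ be the block \emph{lower} triangular subgroup, with $L$ block diagonal, and let $e=|R|^{-1}\sum_{n\in R}n$. For $\GL_{m_i}$-modules $\pi_i$ put
\[\pi_L=\pi_1\otimes\dots\otimes\pi_r,\qquad \pi_1\times\dots\times\pi_r=\bbC\GL_m\,e\otimes_{\bbC L}\pi_L.\]
An induced module is a direct sum of subspaces indexed by cosets. We always write $\iota$ and $\pr$ for the inclusion of, and the projection onto, the summand of the trivial coset.

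Let $s$ be the block permutation matrix with $s^{-1}\diag(h,h')s=\diag(h',h)$ for $h\in\GL_m$ and $h'\in\GL_{m'}$. Let $e'$ be the idempotent for $(m',m)$. By \cite{JS}, the maps
\[c:\pi\times\pi'\to\pi'\times\pi,\qquad y\otimes\xi\otimes\xi'\mapsto Q^{mm'/2}\,yse'\otimes\xi'\otimes\xi\]
form a braiding. In a composite of such maps along a reduced word, the intermediate idempotents can be omitted. This is the usual identity $e_1e_2e_3=e_1e_3$ for the idempotents of three unipotent radicals with $R_2=(R_1\cap R_2)(R_2\cap R_3)$.

An irreducible cuspidal $\GL_d$-module $\tau$ has dimension $\prod_{i=1}^{d-1}(Q^i-1)$ and stays irreducible on the stabilizer of a nonzero vector \cite{Ze}. So, with $\kappa=Q^d$,
\begin{equation}\label{eq:dim}
|\GL_d|/\dim\tau=Q^{d^2/2}\delta.
\end{equation}
If $\tau'$ is also irreducible and cuspidal, then on $\tau\times\tau'$ we have
\begin{equation}\label{eq:quad}
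c^2=1\ \text{ if }\tau\not\cong\tau',\qquad c^2=1+\tau(-1)\,\delta\,c\ \text{ if }\tau=\tau'.
\end{equation}
We recall why, as the sign matters. The map $c^2$ is right multiplication by $\sum_xe\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)e$. By the Mackey formula and cuspidality, only $x=0$ and invertible $x$ contribute. For invertible $x$ the summand equals $ese\,\diag(-x^{-1},x)$. Now apply Schur orthogonality and \eqref{eq:dim}.

Thus $H_k(Q^d)$ acts on $\tau^{\times k}$, with $T_i$ acting as $\tau(-1)c$ on the factors $i$ and $i+1$. For pairwise non-isomorphic irreducible cuspidal modules $\tau_j$, the resulting map
\[\textstyle\bigotimes_jH_{k_j}(Q^{d_j})\to\operatorname{End}\big(\prod_j\tau_j^{\times k_j}\big)\]
is an isomorphism. Every irreducible $\GL_m$-module occurs in exactly one such product, up to the order of the factors \cite{HL,JS}.

\subsection{Colored weight functions}\label{sec:weight}
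Let $V^{(d)}=\bbF^d\oplus V\oplus\bbF^d$, with the form
\[\langle(\alpha,x,\beta),(\alpha',x',\beta')\rangle=\beta^*\alpha'+\eps\alpha^*\beta'+\langle x,x'\rangle\]
and, in the quadratic case, the quadratic form $\beta^*\alpha+\mathfrak q(x)$. For $h\in\GL_d$, $g\in G$ and $(v,z)$ admissible of size $d$, define isometries
\begin{align*}
l(h,g)(\alpha,x,\beta)&=(h\alpha,\ gx,\ \sigma(h)\beta),\\
n(v,z)(\alpha,x,\beta)&=(\alpha-v^\dagger x-z\beta,\ x+v\beta,\ \beta),\\
w(\alpha,x,\beta)&=(-\eps\beta,\ x,\ -\alpha).
\end{align*}
The stabilizer of the first copy of $\bbF^d$ is $M\ltimes U$, where $M=\{l(h,g)\}$ and $U=\{n(v,z)\}$. We have
\[|U|=Q^{d^2}D_d^2,\qquad w^2=l(\eps,1),\qquad w^{-1}l(h,g)w=l(\sigma(h),g).\]
Let $e_U$ be the averaging idempotent of $U$. For a $\GL_d$-module $\tau$ and a $G$-module $\rho$, put $F_\tau\rho=\bbC G(V^{(d)})e_U\otimes_{\bbC M}(\tau\otimes\rho)$.

Let $\Gamma$ be a color and $\tau=\tau_\Gamma$ the direct sum of its members. Fix an operator $A_\Gamma$ on $\tau$ with $A_\Gamma\tau(h)=\tau(\sigma(h))A_\Gamma$ and $A_\Gamma^2=1$. Note that $\tau(-1)$ and $\eps_\Gamma=\tau(\eps)$ are signs. Define an endomorphism $X$ of $F_\tau\rho$, natural in $\rho$, by
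\[X(y\otimes\xi)=|U|^{1/2}\,ywe_U\otimes(A_\Gamma\otimes1)\xi,\]
and put $Y=X^f$. Let $\ntr$ denote the trace divided by the dimension. For $\rho\in\Irr(G)$ we define
\[\bbO^\Gamma(u)(\rho)^{-1}=\eps_\Gamma\sum_{j\ge1}\ntr(Y^j\mid F_\tau\rho)\,u^{-j}.\]
Any endomorphism $B$ of $F_\tau\rho$ satisfies $\ntr(B)=\ntr(\pr B\iota)$. Hence $\ntr(X)=0$, and Lemma \ref{lem:bubble} below gives $\ntr(X^2)=\eps_\Gamma$. So \eqref{eq:bp} makes sense, and
\begin{equation}\label{eq:b}
b_{\Gamma,k}(\rho)=\eps_\Gamma\,\ntr(X^{fk+2}\mid F_\tau\rho).
\end{equation}

\begin{remark}
Let $q$ be odd, $G$ symplectic or orthogonal, and $\zeta$ the quadratic character of $\bbF^\times$. For $\Gamma=\{1\}$ and $\{\zeta\}$, the functor $F_\tau$ is the functor $F^\pm$ of \cite{LSZ}, and $X$ is a scalar multiple of $X^\pm$. The counterclockwise bubble with $j$ dots is a fixed multiple of $\pr(X^\pm)^j\iota$. So the functions $\bbO^\pm$ of \cite{LSZ} are our $\bbO^\Gamma$, up to rescaling the variable and making the result monic. The use of all cuspidal colors is due to \cite{HLS}; we work throughout with the definition above.
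\end{remark}

\section{The algebra of sesquilinear forms}\label{sec:W}

In this section we construct $\cW$, map it to $Z(\bbC G)$, and find its structure.

\subsection{The map to the center}
Let $\cW_m$ be the space of functions on $\GL_m$ which are constant on congruence classes, and let $\cW=\bigoplus_{m\ge0}\cW_m$. Define a linear map $\Phi:\cW\to Z(\bbC G)$ by
\[\Phi(\varphi)=\frac1{D_m|\GL_m|}\sum_{(v,z)\in\cA_m}\varphi(z)\,g(v,z)\qquad(\varphi\in\cW_m).\]
Given a composition $(m_1,\dots,m_r)$ of $m$ and any function $\Psi$ on $\GL_m$, put
\[\Psi^\natural(z)=|R|^{-1/2}|L|^{-1}\sum_{h\in\GL_m}\Psi(hzh^*).\]
Since $D_m|R|^{1/2}=\prod_iD_{m_i}$, the action of $\GL_m$ on $\cA_m$ gives
\begin{equation}\label{eq:av}
\Phi(\Psi^\natural)=\frac1{\prod_iD_{m_i}|\GL_{m_i}|}\sum_{(v,z)\in\cA_m}\Psi(z)\,g(v,z).
\end{equation}
For $\varphi_1\in\cW_{m_1}$ and $\varphi_2\in\cW_{m_2}$ we set $\varphi_1\varphi_2=\Psi^\natural$, where $\Psi$ vanishes outside $P$ and $\Psi\left(\begin{smallmatrix}z_1&0\\x&z_2\end{smallmatrix}\right)=\varphi_1(z_1)\varphi_2(z_2)$.

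\begin{proposition}\label{prop:Phi}
\begin{itemize}
\item[(a)] The map $\Phi$ is multiplicative.
\item[(b)] Let $1_O$ be the characteristic function of a congruence class $O\subset\GL_m$. Modulo $Z_{\le m-1}$, the element $D_m\Phi(1_O)$ is the class sum corresponding to $O$, or zero if there is none.
\item[(c)] We have $\Phi(\cW_{\le m})=Z_{\le m}$. If the Witt index of $V$ is at least $m$, then $\Phi$ is injective on $\cW_{\le m}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $v=(v_1,v_2)$ and $z=\left(\begin{smallmatrix}z_1&0\\x&z_2\end{smallmatrix}\right)$. The pair $(v,z)$ is admissible if and only if both $(v_i,z_i)$ are admissible and $x=v_2^\dagger v_1$. In that case
\begin{align*}
g(v,z)&=1-v_1z_1^{-1}v_1^\dagger-v_2z_2^{-1}v_2^\dagger+v_2z_2^{-1}v_2^\dagger v_1z_1^{-1}v_1^\dagger\\
&=g(v_2,z_2)\,g(v_1,z_1).
\end{align*}
So (a) follows from \eqref{eq:av}. By Lemma \ref{lem:wall}, an element with $|g|=m$ comes from exactly $|\GL_m|$ pairs in $\cA_m$, and their matrices $z$ are congruent. This gives (b). Part (c) follows from (b) and Lemma \ref{lem:wall}(c), by induction on $m$.
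\end{proof}

\subsection{Twisted modules}
A \emph{twisted module} is a $\GL_m$-module $\pi$ with an operator $A$ such that $A\pi(h)=\pi(\sigma(h))A$. Its character $[\pi,A]:z\mapsto\tr(\pi(z)A)$ lies in $\cW_m$. Let $\pi$ run over the $\sigma$-stable irreducible modules, and choose for each one an $A$ with $A^2=1$. By the orthogonality relations on the coset $\GL_m\sigma$, these characters form an orthonormal basis of $\cW_m$.

Given twisted modules $(\pi_i,A_i)$, let $A_L=A_1\otimes\dots\otimes A_r$. We make $\pi=\pi_1\times\dots\times\pi_r$ a twisted module by means of
\[A=A_1*\dots*A_r:\ y\otimes\xi\mapsto|R|^{1/2}\,\sigma(y)e\otimes A_L\xi\qquad(y\in\bbC\GL_m\,e).\]
The operation $*$ is associative, because the idempotent of a unipotent radical commutes with the Levi subgroup. It is also natural for module maps which intertwine the operators $A_i$.

\begin{lemma}\label{lem:braid}
We have $c(A_1*A_2)=(A_2*A_1)c$ and $(A_1*A_2)^2=c^2(A_1^2\times A_2^2)$, where $A_i^2$ is viewed as a module endomorphism.
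\end{lemma}

\begin{proof}
We have $\sigma(s)=s$, $s\sigma(e')s^{-1}=e$ and $se's^{-1}=\sigma(e)$. On the group algebra factor, both sides of the first identity send $y$ to $|R|\sigma(y)ese'$, and both sides of the second send $y$ to $|R|y\sigma(e)e$. They clearly agree on the other factor.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $B$ be a module endomorphism of $\pi$, and put $\Psi_B(y)=\tr(\pr\,\pi(y)B\iota A_L)$ for $y\in\GL_m$. Then $[\pi,BA]=\Psi_B^\natural$. Moreover $\Psi_B(lyl^*)=\Psi_B(y)$ for $l\in L$.
\end{lemma}

\begin{proof}
For $x\in\GL_m$ we have $A\pi(x)\iota=|R|^{-1/2}\sum_{n\in R}\pi(\sigma(xn))\iota A_L$. Therefore
\begin{align*}
\tr(\pi(z)BA)&=|P|^{-1}\sum_{x}\tr\big(\pr\,\pi(x^{-1}z)BA\pi(x)\iota\big)\\
&=|P|^{-1}|R|^{-1/2}\sum_{x,n}\Psi_B(x^{-1}z\sigma(xn)).
\end{align*}
The function $\Psi_B$ is left $R$-invariant, so the summand equals $\Psi_B(hzh^*)$ with $h=(xn)^{-1}$. This proves the first claim. The second follows from $\pi_L(l^*)A_L=A_L\pi_L(l^{-1})$.
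\end{proof}

The case $B=1$ gives
\begin{equation}\label{eq:mult}
[\pi_1\times\pi_2,A_1*A_2]=[\pi_1,A_1]\,[\pi_2,A_2].
\end{equation}
Hence $\cW$ is associative, and it is commutative by Lemma \ref{lem:braid}.

\subsection{The Schur basis}\label{sec:schur}
Fix a color $\Gamma$ and let $\tau=\tau_\Gamma$. On $\tau^{\times r}$ consider $A=A_\Gamma*\dots*A_\Gamma$ and the operators $T_i$, acting as $\tau(-1)c$ on the factors $i$ and $i+1$. By Lemma \ref{lem:braid} and induction on $r$,
\begin{equation}\label{eq:AT}
AT_i=T_iA,\qquad A^2=T_{w_0}^2.
\end{equation}
For each $\mu\vdash k$ we now define a twisted module $(\pi_\mu,A_\mu)$ for $\GL_{k\deg\Gamma}$.

Suppose that $f=1$. Then $\tau^{\times k}=\bigoplus_\mu\pi_\mu\otimes E_\mu$ with $\pi_\mu$ irreducible. By \eqref{eq:AT} we have $A=\bigoplus_\mu A_\mu\otimes1$.

Suppose that $f=2$, so that $\tau=\tau_0\oplus\tau_1$ and $A_\Gamma$ exchanges the summands. Then $\tau^{\times r}$ is the sum of the products $\tau_{\mathbf i}$ for $\mathbf i\in\{0,1\}^r$, and $A$ maps $\tau_{\mathbf i}$ to the product for the complementary sequence. Call a crossing of $\tau_0$ with $\tau_1$ \emph{mixed}. By \eqref{eq:quad}, mixed crossings are involutive. So products of mixed crossings identify, canonically, every $\tau_{\mathbf i}$ having $k_0$ zeros and $k_1$ ones with
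\[\Pi_{k_0,k_1}=\tau_0^{\times k_0}\times\tau_1^{\times k_1}.\]
By the braid relations, a positive braid then acts as $\sh_0\otimes\sh_1\in H_{k_0}\otimes H_{k_1}$, where $\sh_j$ is the braid formed by the strands labelled $j$. By \eqref{eq:AT}, the restrictions of $A$ to these $\tau_{\mathbf i}$ all become one operator $A:\Pi_{k_0,k_1}\to\Pi_{k_1,k_0}$, and
\[A(\sh_0\otimes\sh_1)=(\sh_1\otimes\sh_0)A,\qquad A^2=T_{w_0}^2\otimes T_{w_0}^2.\]
Write $\Pi_{k_0,k_1}=\bigoplus\pi_{\mu,\nu}\otimes E_\mu\otimes E_\nu$ with $\pi_{\mu,\nu}$ irreducible. Then $A$ maps the summand $(\mu,\nu)$ onto the summand $(\nu,\mu)$. On the summand $(\mu,\mu)$ it has the form $A_\mu\otimes\mathrm{flip}$. We put $\pi_\mu=\pi_{\mu,\mu}$.

In both cases $A_\mu^2=\kappa^{f\ct(\mu)}$. We define
\[S^\Gamma_\mu=[\pi_\mu,A_\mu],\qquad S_\bmu=\prod_\Gamma S^\Gamma_{\mu_\Gamma},\qquad\theta_\bmu=Q^{-\ct(\bmu)/2}S_\bmu.\]

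\begin{proposition}\label{prop:schur}
\begin{itemize}
\item[(a)] The $\theta_\bmu$ with $\|\bmu\|=m$ are the characters $[\pi,A]$, with $A^2=1$, of the $\sigma$-stable irreducible $\GL_m$-modules, one for each module. In particular they form an orthonormal basis of $\cW_m$.
\item[(b)] The linear maps $j_\Gamma:\Lambda\to\cW$, $s_\mu\mapsto S^\Gamma_\mu$, are algebra homomorphisms. They induce an isomorphism $\bigotimes_\Gamma\Lambda\cong\cW$.
\item[(c)] For $k\ge1$ we have $[\tau^{\times fk},C_{fk}A]=f\delta^{-1}j_\Gamma(\mathbf b_k)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By \S\ref{sec:GL}, an irreducible $\GL_m$-module is uniquely a product, over the colors, of modules $\pi_\mu$ (if $f=1$) or $\pi_{\mu,\nu}$ (if $f=2$). The invertible operators $A$ show that twisting by $\sigma$ fixes the former and exchanges $\mu$ and $\nu$ in the latter. So the $\sigma$-stable irreducible modules are the products $\prod_\Gamma\pi_{\mu_\Gamma}$.

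By \eqref{eq:mult}, $S_\bmu$ is the character of this product, equipped with the $*$-product of the $A_{\mu_\Gamma}$. By \eqref{eq:quad} and naturality, $c^2=1$ between factors of different colors. Lemma \ref{lem:braid} now shows that the square of the $*$-product is $Q^{\ct(\bmu)}$.

(b) For $\sh\in H_k$ put $S(\sh)=\sum_\mu\chi^\mu(\sh)S^\Gamma_\mu$. The decompositions above give
\begin{equation}\label{eq:Sh}
\begin{aligned}
{}[\tau^{\times k},\sh A]&=S(\sh)&&\text{if }f=1,\\
[\Pi_{k,k},(\sh_0\otimes\sh_1)A]&=S(\sh_0\sh_1)&&\text{if }f=2.
\end{aligned}
\end{equation}
Let $\sh'\in H_{k'}$, and let $\sh''$ be the image of $\sh\otimes\sh'$ in $H_{k+k'}$. If $f=1$, then $(\sh A)*(\sh'A)=\sh''A$. If $f=2$, mixed crossings identify the product of $(\Pi_{k,k},(\sh\otimes1)A)$ and $(\Pi_{k',k'},(\sh'\otimes1)A)$ with $(\Pi_{k+k',k+k'},(\sh''\otimes1)A)$. In both cases $S(\sh)S(\sh')=S(\sh'')$ by \eqref{eq:mult}. Taking primitive idempotents for $\sh$ and $\sh'$ shows that the $S^\Gamma_\mu$ obey the Littlewood--Richardson rule. The induced map is bijective by (a).

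(c) For $f=1$, combine \eqref{eq:Sh} and \eqref{eq:ram}. For $f=2$, the operator $C_{2k}A$ complements $\mathbf i$ and shifts it cyclically. Only the two alternating sequences contribute to the trace. For each of them, one of $\sh_0,\sh_1$ is $C_k$ and the other is $1$. The character is therefore $2S(C_k)$, and \eqref{eq:ram} applies.
\end{proof}

\section{The Frobenius formula}\label{sec:frob}

\subsection{The main theorem}
The definition of $\Phi$ involves only conjugacy classes, while that of $s_\bmu$ involves only intertwining operators. The next theorem links them.

\begin{theorem}\label{thm:main}
For every $\bmu$ we have $\Phi(S_\bmu)=s_\bmu$ in $Z(\bbC G)$. Equivalently, $\Phi(j_\Gamma(\mathbf b_k))=b_{\Gamma,k}$ for all $\Gamma$ and $k$.
\end{theorem}

\subsection{The proof of the main theorem}
Fix $\Gamma$, and let $\tau=\tau_\Gamma$ and $U$ be as in \S\ref{sec:weight}. For $r\ge1$, view $rd\times rd$ matrices as $r\times r$ arrays of blocks of size $d$. Let $\cH_r$ be the set of admissible pairs $(v,z)$ of size $rd$ with
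\[z_{i,i+1}=-1,\qquad z_{ij}=0\ \text{ for }j>i+1.\]
Write $v=(v_1,\dots,v_r)$. For a matrix $z$ of this shape, admissibility means that each $(v_i,z_{ii})$ is admissible and that
\begin{equation}\label{eq:hess}
z_{i,i-1}=v_i^\dagger v_{i-1}+\eps,\qquad z_{ij}=v_i^\dagger v_j\ \text{ for }j<i-1.
\end{equation}
So $(v,z)\mapsto(n(v_i,z_{ii}))_i$ is a bijection $\cH_r\to U^r$. We will see that if $z$ is invertible, then so is the corner block $(z^{-1})_{1r}$. Let $h(z)\in\GL_d$ be the inverse of this block, and put
\[\Omega_r=\frac{|U|^{-r/2}}{\dim\tau}\sum_{(v,z)\in\cH_r\cap\cA_{rd}}\tr\big(\tau(h(z))A_\Gamma^r\big)\,g(v,z)\ \in Z(\bbC G).\]
Put also $\Omega_0=1$. We compute $\Omega_r$ in two ways.

\subsubsection{Bubbles}
\begin{lemma}\label{lem:bubble}
For $r\ge0$ and $\rho\in\Irr(G)$ we have $\ntr(X^{r+2}\mid F_\tau\rho)=\eps_\Gamma\,\Omega_r(\rho)$.
\end{lemma}

\begin{proof}
For $(n_1,\dots,n_r)\in U^r$ put $\gamma=wn_rw\cdots wn_1w$. Then
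\[X^{r+2}\iota\xi=|U|^{1-r/2}\sum_{n_1,\dots,n_r}e_Uwe_U\gamma e_U\otimes(A_\Gamma^r\otimes1)\xi.\]
If $\gamma\notin UwMU$, no $n\in U$ satisfies $wn\gamma\in MU$. If $\gamma\in Uw\,l(h,g)U$, exactly one does, and then $wn\gamma\in l(\eps h,g)U$. Hence
\begin{equation}\label{eq:cell}
\pr X^{r+2}\iota=\eps_\Gamma|U|^{-r/2}\sum\tau(h)A_\Gamma^r\otimes\rho(g),
\end{equation}
summed over the tuples with $\gamma\in UwMU$. This settles the case $r=0$.

Let $r\ge1$. The condition $\gamma\in UwMU$ and the pair $(h,g)$ can be read off as follows.
\begin{itemize}
\item We have $\gamma\in UwMU$ if and only if the third coordinate of $\gamma(\alpha,0,0)$ is an invertible function of $\alpha$. This coordinate is then $-h\alpha$.
\item In that case, if the third coordinate of $\gamma(\alpha,x,0)$ is zero, its second coordinate is $gx$.
\end{itemize}
Let $(v,z)\in\cH_r$ correspond to $(n_1,\dots,n_r)$. Write
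\[wn_iw\cdots wn_1w(\alpha,x,0)=(-\eps\beta_i,\ x_i,\ \beta_{i+1}).\]
Then $\beta_0=0$, $\beta_1=-\alpha$, $x_0=x$, and
\[x_i=x_{i-1}+v_i\beta_i,\qquad\beta_{i+1}=\eps\beta_{i-1}+v_i^\dagger x_{i-1}+z_{ii}\beta_i.\]
Let $\boldsymbol\beta$ be the column with entries $\beta_1,\dots,\beta_r$. By \eqref{eq:hess}, this recursion says that
\[z\boldsymbol\beta+v^\dagger x=(0,\dots,0,\beta_{r+1})^{\mathsf T},\qquad x_r=x+v\boldsymbol\beta.\]

Take $x=0$. A vector in $\ker z$ is determined by its first entry, so $\ker z$ is isomorphic to the kernel of $\beta_1\mapsto\beta_{r+1}$. Thus $\gamma\in UwMU$ if and only if $z$ is invertible. In that case $\beta_1=(z^{-1})_{1r}\beta_{r+1}$, so the corner block is invertible and $h=h(z)$.

Now take $\beta_{r+1}=0$. Then $x_r=x-vz^{-1}v^\dagger x$, so $g=g(v,z)$. The lemma follows by taking the normalized trace of \eqref{eq:cell}.
\end{proof}

\subsubsection{Coxeter braids}
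\begin{lemma}\label{lem:cox}
For $r\ge1$ we have $\Phi([\tau^{\times r},C_rA])=f\delta^{-1}\Omega_r$.
\end{lemma}

\begin{proof}
Let $t$ be the block permutation matrix with identity blocks in the positions $(i,i+1)$ and $(r,1)$. Let $\varsigma$ be the cyclic shift of the factors of $\tau^{\otimes r}$. Since $C_r$ is a reduced product,
\[C_r\iota\xi=\tau(-1)^{r-1}Q^{(r-1)d^2/2}\,et^{-1}e\otimes\varsigma\xi.\]
So the function $\Psi=\Psi_{C_r}$ of Lemma \ref{lem:trace} is supported on $PtP$. The proportion of $n\in R$ with $tnt^{-1}\in P$ is $Q^{-(r-1)d^2}$, and for these $n$ we have $tnt^{-1}\in R$. Hence, for $n,n'\in R$ and $l\in L$,
\begin{equation}\label{eq:Psi}
\Psi(nltn')=\tau(-1)^{r-1}Q^{-(r-1)d^2/2}\tr\big(\tau^{\otimes r}(l)\,\varsigma\,A_\Gamma^{\otimes r}\big).
\end{equation}

The cell $PtP$ consists of the invertible $z$ with $z_{ij}=0$ for $j>i+1$ and all $z_{i,i+1}$ invertible. Indeed, this set contains $t$ and is stable under $P$ on both sides. Conversely, row and column operations with the pivots $z_{i,i+1}$ give $z=nltn'$ with $l=\diag(z_{12},\dots,z_{r-1,r},h)$. Inverting this factorization gives $(z^{-1})_{1r}=h^{-1}$. So for $(v,z)\in\cH_r\cap\cA_{rd}$ the signs in \eqref{eq:Psi} cancel, and
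\[\Psi(z)=Q^{-(r-1)d^2/2}\tr\big(\tau(h(z))A_\Gamma^r\big).\]

The element $\diag(h_1,\dots,h_r)\in L$ acts on $\cA_{rd}$ and replaces $z_{i,i+1}$ by $h_iz_{i,i+1}h_{i+1}^*$. It preserves $g(v,z)$ and $\Psi(z)$. The subgroup $h_1=1$ acts freely on the pairs with $z\in PtP$, and each orbit meets $\cH_r$ exactly once. Lemma \ref{lem:trace} and \eqref{eq:av} now give
\[\Phi([\tau^{\times r},C_rA])=\frac{Q^{-(r-1)d^2/2}}{D_d^r\,|\GL_d|}\,|U|^{r/2}\dim\tau\cdot\Omega_r=\frac{Q^{d^2/2}\dim\tau}{|\GL_d|}\,\Omega_r.\]
Since $\tau$ has $f$ irreducible summands, \eqref{eq:dim} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:schur}(c) and Lemma \ref{lem:cox}, $\Phi(j_\Gamma(\mathbf b_k))=\Omega_{fk}$. By Lemma \ref{lem:bubble} and \eqref{eq:b}, $\Omega_{fk}=b_{\Gamma,k}$. As $\Phi j_\Gamma$ is an algebra homomorphism, it sends $p_k$ to $p_{\Gamma,k}$ and $s_\mu$ to $s^\Gamma_\mu$. Now multiply over $\Gamma$.
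\end{proof}

\subsection{Proofs of Theorem A and Corollary B}
Let $O$ be the congruence class of $z$. By Proposition \ref{prop:schur}(a),
\[\frac{|\GL_m|}{|O|}\,1_O=\sum_{\|\bmu\|=m}\overline{\theta_\bmu(z)}\,\theta_\bmu.\]
Apply $D_m\Phi$. The left side becomes $\sum_vg(v,z)$. On the right, $\Phi(\theta_\bmu)=Q^{-\ct(\bmu)/2}s_\bmu$ by Theorem \ref{thm:main}. Evaluating at $\rho$ gives Theorem A.

In Corollary B, the space $\operatorname{Im}(1-g)=(V^g)^\perp$ is non-degenerate, so $z+\eps z^*$ is invertible. Hence every $v$ occurring in Theorem A is injective. By Witt's theorem these maps form one $G$-orbit, with stabilizer $G(V^g)$. The left side of Theorem A is therefore $[G:G(V^g)]\,\rho(g)/\rho(1)$.\qed

\section{Complete invariants and the stable center}\label{sec:inv}

We now combine Theorem \ref{thm:main} with the grading of $\cW$.

\begin{proof}[Proof of Theorem C]
By Proposition \ref{prop:schur}(b), $\cW$ is the polynomial algebra on the elements $j_\Gamma(\mathbf b_k)\in\cW_{k\deg\Gamma}$, $k\ge1$. By Theorem \ref{thm:main}, $\Phi$ sends them to the $b_{\Gamma,k}$. So (b) and (c) follow from Proposition \ref{prop:Phi}(c). Condition (1) of (a) says that the central characters of $\rho$ and $\rho'$ agree on $Z_{\le m}$. Central characters are multiplicative, so by (b) this is equivalent to (2).
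\end{proof}

The spaces $Z_{\le m}$ form an algebra filtration of $Z(\bbC G)$. Label the class sums by congruence classes, as in Lemma \ref{lem:wall}. By Proposition \ref{prop:Phi}(a) and (b), the class sums of degrees $m$ and $m'$ multiply in the associated graded algebra by the rule
\[(1_O,1_{O'})\mapsto Q^{mm'/2}\,1_O1_{O'},\]
where congruence classes which do not occur in $V$ are discarded. These structure constants do not depend on $V$. The \emph{stable center} is the graded algebra that they define on the basis of all congruence classes.

\begin{corollary}\label{cor:stable}
Over $\bbC$, the stable center is a polynomial algebra, with one generator of degree $k\deg\Gamma$ for each color $\Gamma$ and each $k\ge1$. The symplectic and orthogonal groups over $\bbF_q$ have the same stable center, with the same structure constants.
\end{corollary}

\begin{proof}
Multiplication by $Q^{-m^2/4}$ in degree $m$ is an isomorphism from $\cW$ to the stable center, so Proposition \ref{prop:schur}(b) applies. The product of $\cW$ depends only on $\bbF$ and $\sigma$.
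\end{proof}

\section{Computation of the colored weight functions}\label{sec:comp}

This section turns the numbers $s_\bmu(\rho)$ into combinatorial data. The first three statements are the forms, in our normalization, of familiar features of Heisenberg actions \cite{BSW,LSZ,HLS}. We prove them so that they are available for all $q$.

\subsection{Cuspidal modules}
Call $\rho_0\in\Irr(G)$ \emph{cuspidal} if it has no nonzero vector fixed by the unipotent radical of the stabilizer of a nonzero totally singular subspace. Every irreducible module is reached from a cuspidal one by repeatedly passing to a constituent of $F_\tau(-)$, with $\tau$ irreducible and cuspidal.

\begin{lemma}\label{lem:cusp}
Let $\rho_0$ be cuspidal. If $f=2$, then $\bbO^\Gamma(u)(\rho_0)=u-\eps_\Gamma$. If $f=1$, then
\[\bbO^\Gamma(u)(\rho_0)=(u-a)(u+\eps_\Gamma a^{-1}),\]
where $\eps_\Gamma a^2$ is the ratio of the degrees of the two constituents of $F_{\tau_\Gamma}\rho_0$. In both cases $Y$ is invertible.
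\end{lemma}

\begin{proof}
In the Mackey formula, cuspidality leaves only the double cosets of $1$ and $w$. If $f=2$, each $F_{\tau_i}\rho_0$ is therefore irreducible. The map $X$ exchanges these two modules, so $Y=X^2$ has the same trace on both. Thus $Y=\ntr(X^2)=\eps_\Gamma$.

If $f=1$, the endomorphism algebra has dimension two. From $\ntr(X)=0$ and $\ntr(X^2)=\eps_\Gamma$ we get $X^2=\gamma X+\eps_\Gamma$ for a scalar $\gamma$. Hence $\bbO^\Gamma(u)(\rho_0)=u^2-\gamma u-\eps_\Gamma$. The equation $\tr X=0$ gives the ratio of the degrees.
\end{proof}

\subsection{Branching}
\begin{lemma}\label{lem:slide}
Let $\tau'$ belong to a color $\Gamma'$, and let $\rho\in\Irr(G)$. Let $\rho'\subset F_{\tau'}\rho$ be an irreducible submodule on which $Y$ acts by a scalar $x$. Then
\[\frac{\bbO^\Gamma(u)(\rho')}{\bbO^\Gamma(u)(\rho)}=
\begin{cases}(u-\kappa x)(u-\kappa^{-1}x)/(u-x)^2&\text{if }\Gamma=\Gamma',\\1&\text{otherwise.}\end{cases}\]
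\end{lemma}

\begin{proof}
The normalized trace of $Y^j$ can be computed with a single member $\tau$ of $\Gamma$, since $X$ exchanges the two summands when $f=2$. Take $\tau=\tau'$ if $\Gamma=\Gamma'$. By transitivity $F_\tau F_{\tau'}\rho=F_{\tau'\times\tau}\rho$, so the braiding exchanges the two functors. We use the subscript $1$ for an operator on the inner functor and $2$ for one on the outer functor.

The element $w$ of the outer block is the conjugate of that of the inner block by the block transposition. This factorization is reduced: the three factors invert groups of orders $Q^{dd'}$, $|U|$ and $Q^{dd'}$, whose product is the order of the outer radical. Hence $X_2=cX_1c$, and $Y_2=cY_1c$ by \eqref{eq:quad}.

For an endomorphism $B$ of $F_\tau F_{\tau'}\rho$, write $\pr B\iota=1_\tau\otimes E(B)$, where $\pr$ and $\iota$ refer to the outer functor. Then $E$ is a map of bimodules over $\operatorname{End}(F_{\tau'}\rho)$. Put $\nu_j=\ntr(Y^j\mid F_\tau\rho)$ and $\nu'_j=E(Y_2^j)$. By naturality, $\nu'_j$ acts on $\rho'$ by $\ntr(Y^j\mid F_\tau\rho')$. We claim that
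\begin{equation}\label{eq:E}
E(cY_1^jc)=\nu_j.
\end{equation}
Indeed, up to the idempotents at its two ends, $cY_1^jc$ is given by $Q^{dd'}$ times a combination of elements $syns^{-1}$. Here $y\in G(V^{(d)})$ runs over the terms of $Y^j$, and $n$ is averaged over the radical for the outer block $\bbF^{d'}$. Such a term survives $\pr$ exactly when $yn$ stabilizes the inner block $\bbF^d$. This means that $y\in MU$ and that the component $\bbF^d\to\bbF^{d'}$ of $n$ is zero. The second condition has probability $Q^{-dd'}$, and then $sns^{-1}$ is absorbed by the idempotents. What remains is induced by the operator $\pr Y^j\iota=\nu_j$ on $\tau\otimes\rho$. This proves \eqref{eq:E}.

If $\Gamma\ne\Gamma'$, then $Y_2^j=cY_1^jc$, so $\nu'_j=\nu_j$. Otherwise put $T=\tau(-1)c$. Then $Y_2=TY_1T$ commutes with $Y_1$, and $E(T)=0$. By induction on $j$,
\[TY_1^j=Y_2^jT-\delta\sum_{i=1}^jY_1^{j-i}Y_2^i,\]
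and multiplying by $T$ gives
\[TY_1^jT=Y_2^j-\delta\sum_{i=1}^{j-1}Y_1^{j-i}Y_2^iT.\]
The first identity yields $E(Y_2^jT)=\delta\sum_{i=1}^jY_1^{j-i}\nu'_i$. The second, with \eqref{eq:E}, then yields
\[\nu_j=\nu'_j-\delta^2\sum_{i=1}^{j-1}(j-i)Y_1^{j-i}\nu'_i.\]
Restrict to $\rho'$, multiply by $u^{-j}$ and sum. The required ratio is $1-\delta^2ux/(u-x)^2$, as asserted.
\end{proof}

\begin{proposition}\label{prop:young}
Suppose that $\rho$ is reached from the cuspidal module $\rho_0$ by a chain in which $k$ steps have color $\Gamma$. There are partitions $\lambda^a$ of total size $k$, indexed by the roots $a$ of $\bbO^\Gamma(u)(\rho_0)$, such that
\[\bbO^\Gamma(u)(\rho)=\prod_a\frac{\prod_{\square\text{ addable to }\lambda^a}(u-a\kappa^{\ct(\square)})}{\prod_{\square\text{ removable from }\lambda^a}(u-a\kappa^{\ct(\square)})}.\]
Moreover, $s^\Gamma_\mu(\rho)$ is the convergent Schur function $s_\mu$ in the variables
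\[a\,\kappa^{\lambda^a_i-i+1/2}\qquad(a\text{ a root},\ i\ge1).\]
\end{proposition}

\begin{proof}
We use induction along the chain, starting from Lemma \ref{lem:cusp}. The operator $Y$ stays invertible, because $Y_2=cY_1c$. At each step, the chosen constituent has a copy inside an eigenspace of $Y$, so Lemma \ref{lem:slide} applies. At a step of color $\Gamma$ the eigenvalue $x\ne0$ is a pole of $\sum_j\ntr(Y^j)u^{-j}$, hence a zero of $\bbO^\Gamma$. So $x=a\kappa^{\ct(\square)}$ for an addable box $\square$. Adding this box multiplies the displayed product by the factor in Lemma \ref{lem:slide}.

For empty partitions, the $j$th power sum of the stated variables is $\sum_aa^j/(\kappa^{j/2}-\kappa^{-j/2})=p_{\Gamma,j}(\rho_0)$. Adding the box increases it by $(\kappa^{j/2}-\kappa^{-j/2})x^j$. By \eqref{eq:bp} and Lemma \ref{lem:slide}, $p_{\Gamma,j}$ increases by the same amount.
\end{proof}

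\subsection{Signs}
The degree ratios in Lemma \ref{lem:cusp} are the Hecke parameters known from Lusztig's work \cite{Lu}. They determine the pair of roots up to a common sign. For $q$ odd and the colors $\{1\}$ and $\{\zeta\}$, this sign is treated in \cite[\S5]{LSZ} by means of the theta correspondence. Theorem \ref{thm:main} gives a congruence which applies to other colors. Let $\overline\bbZ$ be the ring of algebraic integers.

\begin{proposition}\label{prop:sign}
Suppose that $f=1$, and let $\theta=[\tau_\Gamma,A_\Gamma]$. For every $\rho\in\Irr(G)$,
\[D_d\,p_{\Gamma,1}(\rho)-\frac1{|\GL_d|}\sum_{(0,z)\in\cA_d}\theta(z)\ \in\ \overline\bbZ[1/p].\]
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main}, the difference is the value at $\rho$ of the central element $\sum|H|^{-1}\theta(z)g(v,z)$. The sum is over the $\GL_d$-orbits in $\cA_d$ with $v\ne0$, and $H$ is the stabilizer of $(v,z)$. It suffices to show that $\theta(z)/|H|$ is integral at each place above a prime $\ell\ne p$.

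The group $H$ fixes the nonzero vectors in the image of $v^\dagger$. On the stabilizer of such a vector, $\tau_\Gamma$ is irreducible of $\ell$-defect zero, by \S\ref{sec:GL}. So an $\ell$-adic lattice stable under $\GL_d$ and $A_\Gamma$ is free over a Sylow $\ell$-subgroup of $H$. The operator $\tau_\Gamma(z)A_\Gamma$ commutes with $H$. Its trace is therefore divisible by the order of that subgroup.
\end{proof}

Suppose that $q_0=\kappa^{1/2}$ is an integer and that the degree ratio is $q_0^{2t+1}$ with $t\ge0$, as for the unitary factors in Lusztig's classification. Then $p_{\Gamma,1}(\rho_0)$ is a unit of $\overline\bbZ[1/p]$ times
\[(1+q_0+\dots+q_0^{2t})/(q_0+1).\]
The numerator is $1$ modulo $q_0+1\ge3$, so $2p_{\Gamma,1}(\rho_0)\notin\overline\bbZ[1/p]$. Only one of the two signs can satisfy Proposition \ref{prop:sign}, which therefore determines the sign.

\begin{example}
Let $G=\Sp_{2n}(q)$ with $n\ge1$, and let $g$ be the transvection $x\mapsto x-z^{-1}\langle v,x\rangle v$, $v\ne0$. Write $p^+$ and $p^-$ for $p_{\Gamma,1}$ with $\Gamma=\{1\}$ and $\{\zeta\}$, taking $A_\Gamma=1$. For every $\rho\in\Irr(G)$, the case $m=1$ of Theorem A gives
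\[\frac{\rho(g)}{\rho(1)}=\frac{q^n\big(p^+(\rho)+\zeta(z)p^-(\rho)\big)-1}{q^{2n}-1}.\]
The term with $\zeta$ is absent when $q$ is even. By Proposition \ref{prop:young},
\[p^\pm(\rho)=\sum_aa\Big(\delta^{-1}+\delta\sum_{\square\in\lambda^a}q^{\ct(\square)}\Big).\]
For instance, let $q$ be odd and let $\rho$ be the cuspidal unipotent character of $\Sp_4(q)$. By \cite[\S5]{LSZ}, we have $p^-(\rho)=0$, and the roots for the color $\{1\}$ are $-q^{3/2}$ and $q^{-3/2}$ in our normalization. So $p^+(\rho)=-(q+1+q^{-1})$, and we recover the known value $\rho(g)/\rho(1)=-1/(q-1)$.
\end{example}

\noindent Question: Theorem C is a statement over $\bbC$. Which lattice in $\bigotimes_\Gamma\Lambda$ corresponds to the integral span of the class sums? A combinatorial answer would give access to the $\ell$-blocks for all $\ell\ne p$.

\end{document}
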